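# Finite subgroups of almost-crystallographic quotients of the sphere braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $n\geq 3$ and $k\geq 2$, let $\mathcal M_n$ be the mapping class group of the sphere with $n$ marked points, and let $\mathcal P_n$ be its pure subgroup. For all $n$ and $k$, we determine the subgroups of $S_n$ that lift to $\mathcal M_n/\Gamma_k(\mathcal P_n)$. They are those that behave like groups of rotations at every prime $p\leq k$. It follows that the finite groups that embed in $B_n(\mathbb S^2)/\Gamma_k(P_n(\mathbb S^2))$ for some $n$ and all $k$ are exactly Milnor's groups, those of cohomological period dividing $4$ with at most one involution. If $k\geq 3$ and $G$ is semiregular of order prime to $k!$, we show that the conjugacy classes of lifts of $G$ are in bijection with $H^4(G,\mathbb Z)$.*

## 1 Introduction

Let $B_n$ be the Artin braid group, $P_n$ its pure subgroup and $(\Gamma_k(P_n))_{k\geq 1}$ the lower central series. Gonçalves, Guaschi and Ocampo proved that $B_n/\Gamma_k(P_n)$ is almost-crystallographic, and raised the problem of finding its torsion, its finite subgroups and their conjugacy classes [GGO2]. The case $k=2$ is treated in [GGO1, BM], and the case $k=3$ in [GGO2, GGO3]. For large $k$ the quotient is torsion free [LS]. The braid groups of closed surfaces were considered for $k=2$ in [GGOP].

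Among orientable surfaces the sphere is exceptional, because its braid groups already have torsion [Mu]. By Nielsen realisation, the finite subgroups of the mapping class group $\mathcal M_n=B_n(\mathbb S^2)/\langle\Delta^2\rangle$ are groups of rotations [St], and those of $B_n(\mathbb S^2)$ lie in $SU(2)$ [GG]. For the sphere, the problem is thus to decide how much of Nielsen realisation survives in
$$\mathcal M_{n,k}=\mathcal M_n/\Gamma_k(\mathcal P_n).$$
This group is a quotient of $B_n/\Gamma_k(P_n)$, and is almost-crystallographic if $n\geq 5$. Its finite subgroups inject into $S_n$. We say that $G\leq S_n$ *lifts* to $\mathcal M_{n,k}$ if the projection onto $S_n$ has a section over $G$.

**Definition 1.** Let $p$ be prime. A subgroup $G$ of $S_n$ is *$p$-spherical* if the following conditions hold.

- **(S1)** For a Sylow $p$-subgroup $S$ of $G$, there exist an embedding $S\to SO(3)$ and an $S$-equivariant injection $\{1,\dots,n\}\to\mathbb S^2$.
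- **(S2)** If $a\in G$ has order $p$, $g\in G$ and $gag^{-1}=a^j$, then $j\equiv\pm1 \bmod p$. Moreover, $j\equiv1$ if $g$ fixes a fixed point of $a$, and $j\equiv-1$ if $g$ exchanges two fixed points of $a$.

For odd $p$, (S1) says that $S$ is cyclic and that each element of order $p$ fixes at most two points. For $p=2$, (S2) is vacuous. After the preliminaries of Section 2, we prove the two implications of our main result in Sections 3 and 4.

**Theorem 2.** *Let $n\geq3$ and $k\geq2$. A subgroup of $S_n$ lifts to $\mathcal M_{n,k}$ if and only if it is $p$-spherical for every prime $p\leq k$.*

The obstructions come from the Burau representation and from binary quadratic forms over $\mathbb F_p$. The lifts are built one prime at a time. At the prime $2$, some of them come from the projective line over a finite field. Here we use Grothendieck's specialisation theorem and the Gorenstein–Walter theorem. Cyclic and dihedral Sylow $2$-subgroups arise in a related way in work of Babai and Cameron on switching classes of tournaments [BC]. Sections over nilpotent quotients, for finite groups acting on curves, were studied by Pál [Pa].

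In Section 5 we deduce which abstract groups occur. For odd $p$, a finite group has $p$-period dividing $4$ exactly when its Sylow $p$-subgroup $S$ is cyclic and $|N(S)/C(S)|\leq 2$ [Sw].

**Corollary 3.** *Let $K$ be a finite group.*

*(a) Given $k\geq 2$, $K$ embeds in $B_n(\mathbb S^2)/\Gamma_k(P_n(\mathbb S^2))$ for some $n\geq 3$ if and only if it has at most one involution and its $p$-period divides $4$ for every odd prime $p\leq k$.*

*(b) There exists $n\geq 3$ such that $K$ embeds in this quotient for all $k\geq 2$ if and only if $K$ has at most one involution and cohomological period dividing $4$.*

The groups in (b) were listed by Milnor as the candidates for free actions on $\mathbb S^3$ [Mi]. Many of them do not lie in $SU(2)$, and some, such as his groups $Q(8a,b,c)$, have no free linear action on $\mathbb S^3$. So these finite subgroups persist in every quotient although they are absent from $B_n(\mathbb S^2)$.

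In $B_n/\Gamma_3(P_n)$, the conjugacy class of a finite-order element is determined by its cycle type [GGO2]. For the sphere there is a further invariant. A permutation group is *semiregular* if it acts freely.

**Theorem 4.** *Let $n,k\geq3$, and let $G\leq S_n$ be semiregular of order prime to $k!$. Up to conjugation by $\mathcal P_n/\Gamma_k(\mathcal P_n)$, the lifts of $G$ to $\mathcal M_{n,k}$ are in bijection with $H^4(G,\mathbb Z)$.*

We do not determine the conjugacy classes of lifts of other groups. The easier case of the disc is a by-product of our arguments.

**Corollary 5.** *Let $k\geq 2$. A subgroup of $S_n$ lifts to $B_n/\Gamma_k(P_n)$ if and only if its order is prime to $k!$, and any two of its lifts are conjugate.*

Section 6 contains some examples.

## 2 Preliminaries

We write $L_i(N)=\Gamma_i(N)/\Gamma_{i+1}(N)$, and $\widehat H^*$ for Tate cohomology. For the cohomology of finite groups we refer to [Br].

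### 2.1 Braid groups and mapping class groups

If a finite group $G$ acts on a connected manifold $Z$, let $\pi_1^G(Z)$ be the group of pairs consisting of an element of $G$ and a lift of it to the universal covering. This is an extension of $G$ by $\pi_1(Z)$.

We index strings by a set $X$ with $n\geq 3$ elements. Let $F_X$ be the space of injections $X\to\mathbb C$, and $M_X$ the space of injections $X\to\mathbb P^1(\mathbb C)$ modulo Möbius transformations. For $G=\operatorname{Sym}(X)$, these spaces give the groups $B_X$ and $\mathcal M_X$, with pure subgroups $P_X$ and $\mathcal P_X$. Put $B_{X,k}=B_X/\Gamma_k(P_X)$ and $\mathcal M_{X,k}=\mathcal M_X/\Gamma_k(\mathcal P_X)$. We also use $F_X$ and $B_X$ for smaller sets.

We recall some standard facts [Bi]. The full twist $\Delta^2$ generates a direct factor of $P_X$, and $B_X/\langle\Delta^2\rangle$ is the stabiliser of $\infty$ in $\mathcal M_{X\sqcup\{\infty\}}$. Forgetting $\infty$ gives
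$$1\longrightarrow\pi\longrightarrow B_X/\langle\Delta^2\rangle\longrightarrow\mathcal M_X\longrightarrow1,\qquad \pi=\pi_1(\mathbb S^2\setminus X).\tag{1}$$
Over $\mathcal P_X$, this sequence splits and the action on $L_1(\pi)$ is trivial. By [FR, Theorem 3.1], such an extension induces exact sequences of lower central quotients. Hence all the groups $L_i(P_X)$ and $L_i(\mathcal P_X)$ are free Abelian, the kernel of $B_{X,k}/\langle\Delta^2\rangle\to\mathcal M_{X,k}$ is $\pi/\Gamma_k(\pi)$, and
$$0\longrightarrow L_i(\pi)\longrightarrow L_i(P_X)\longrightarrow L_i(\mathcal P_X)\longrightarrow0\tag{2}$$
is exact for $i\geq2$.

The group $L_1(P_X)$ has the usual basis $t_{xy}=t_{yx}$, in which the coordinates are the linking numbers. Put $r_x=\sum_{y\neq x}t_{xy}$. Then $L_1(P_X(\mathbb S^2))$ is its quotient by the $r_x$, and $L_1(\mathcal P_X)$ is the further quotient by $\Delta^2=\sum t_{xy}$. If $n\geq5$, then $\operatorname{Sym}(X)$ acts faithfully on $L_1(\mathcal P_X)$. So $\mathcal M_{X,k}$ has no non-trivial finite normal subgroup, and is almost-crystallographic by [De, Theorem 3.1.3].

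We identify
$$H=L_1(\pi)=\mathbb ZX/\mathbb Z\Sigma,\qquad \Sigma=\sum_{x\in X}x,$$
where $x$ corresponds to $r_x$. Then $L_2(\pi)=\Lambda^2H$. The exponent sum divided by $n(n-1)$ defines a homomorphism
$$\rho\colon B_X/\langle\Delta^2\rangle\longrightarrow\mathbb Q/\mathbb Z,$$
which takes the value $2/n$ on each generator $x$ of $H$.

**Lemma 6.** *Let $L_i^I\subseteq L_i(P_X)$ be spanned by the brackets of the $t_{xy}$ that involve exactly the indices in $I\subseteq X$. Then*
$$L_i(P_X)=\bigoplus_{2\leq|I|\leq i+1}L_i^I,$$
*and the projection onto $L_i^I$ factors through the forgetful map to $L_i(P_I)$.*

*Proof.* Forgetting the strings outside $I$ and restoring them as trivial strings induces an endomorphism $e_I$ of the graded Lie ring. It fixes $t_{xy}$ if $x,y\in I$ and kills the other generators. The operator $\prod_{x\in I}(1-e_{X\setminus\{x\}})\circ e_I$ is the identity on $L_i^I$ and kills $L_i^J$ for $J\neq I$. A left-normed bracket vanishes if some generator after the first shares no index with its predecessors. This gives the bound on $|I|$. ∎

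### 2.2 Splitting at a prime

Let $1\to N\to E\to G\to1$ be exact, with $G$ finite and $N$ finitely generated. Replacing $N$ by its pro-$p$ completion gives an extension $E_p$ of $G$. We call $E$ *$p$-split* if $E_p\to G$ has a section, and we call a $G$-manifold $Z$ *$p$-split* if $\pi_1^G(Z)$ is.

If $Z$ is $p$-split and there is an equivariant map $Z\to Z'$, then $Z'$ is $p$-split. If $G$ permutes the factors of a finite product $\prod Z_y$, and each $Z_y$ is $p$-split for its stabiliser $G_y$, then the product is $p$-split. For each orbit, this follows from the embedding of $G$ in the wreath product $G_y\wr\operatorname{Sym}(G/G_y)$.

**Lemma 7.** *If $N$ is nilpotent and $E$ is $p$-split for every prime $p$ dividing $|G|$, then $E$ splits.*

*Proof.* Given sections $s_p$, we show by induction on the class of $N$ that $E$ has a section that is conjugate to each $s_p$ by an element of the corresponding completion of $N$.

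Let $L$ be the last non-trivial term of the lower central series, and take such a section of $E/L$. After conjugation, it equals each $s_p$ modulo $L\otimes\mathbb Z_p$. We have $H^i(G,L)=\bigoplus_pH^i(G,L\otimes\mathbb Z_p)$ for $i\geq1$. The case $i=2$ shows that our section lifts to $E$. The case $i=1$ allows us to alter the lift by a cocycle so that it differs from each $s_p$ by a coboundary. ∎

### 2.3 Cohomology of semiregular groups

**Lemma 8.** *Let $V\leq\operatorname{Sym}(X)$ be semiregular of odd order.*

*(a) The map $\rho$ induces isomorphisms $\widehat H^j(V,H)\cong\widehat H^j(V,\mathbb Q/\mathbb Z)$.*

*(b) There are isomorphisms $\widehat H^j(V,\Lambda^2H)\cong\widehat H^{j+1}(V,H)\cong\widehat H^{j+2}(V,\mathbb Z)$, compatible with restriction to subgroups.*

*(c) If $i\geq3$ is prime to $|V|$, then $\widehat H^*(V,L_i(\pi))=0$.*

*Proof.* The modules $\mathbb ZX$, $\Lambda^2\mathbb ZX$ and $S^2\mathbb ZX$ are free over $V$. The rule $x\mapsto2/n$ maps the sequence $0\to\mathbb Z\to\mathbb ZX\to H\to0$ to $0\to\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z\to0$, and is multiplication by $2$ on $\mathbb Z$. This proves (a). Part (b) follows from the first of these sequences and from
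$$0\longrightarrow H\xrightarrow{\ \wedge\Sigma\ }\Lambda^2\mathbb ZX\longrightarrow\Lambda^2H\longrightarrow0.\tag{3}$$

For (c), we may invert $2i$. The exact sequence $0\to\mathbb ZX\to S^2\mathbb ZX\to S^2H\to0$ shows that $S^2H\otimes H^{\otimes(i-2)}$ has zero Tate cohomology. This module is the $+1$-eigenspace of an adjacent transposition on $H^{\otimes i}$. So $S_i$ acts on $\widehat H^*(V,H^{\otimes i})$ by the sign character.

By the Dynkin–Specht–Wever theorem, the Lie power $L_i(\pi)$ is the image in $H^{\otimes i}$ of an idempotent $\frac1i(1-\gamma_2)(1-\gamma_3)\cdots(1-\gamma_i)$, where $\gamma_m$ is an $m$-cycle. Since $\gamma_3$ is even, this idempotent acts as zero on cohomology. ∎

## 3 Obstructions to lifting

### 3.1 The Burau representation and rotation numbers

Fix a prime $p$, and let $R$ be a commutative $\mathbb Z_p$-algebra that is free of finite rank. The pro-$p$ completion of $N=P_X/\Gamma_p(P_X)$ has class less than $p$. By the Lazard correspondence [La], it is a Lie algebra $\mathfrak n$ over $\mathbb Z_p$ with the Baker–Campbell–Hausdorff product. Let $N(R)$ be the group $\mathfrak n\otimes R$ with the same product, and let $B_{X,p}(R)$ be the extension of $\operatorname{Sym}(X)$ obtained by enlarging $N$ to $N(R)$. Elements of $N(R)$ may be raised to powers in $R$.

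**Proposition 9.** *Let $X$ be any finite set. Suppose that $\beta\in B_{X,p}(R)$ has permutation of order $p$, and that $\beta^p=\Delta^{2\theta}$ with $\theta\in R$. Then $\theta^{p-1}\equiv1\bmod pR$.*

The impossibility of $\theta=0$ for an actual braid can also be deduced from Graff's theorem that homotopy braid groups are torsion free [Gr]. Our proof is suggested by Burau's formula for the Alexander polynomial.

*Proof.* Forgetting all strings outside one $p$-cycle, we may assume that $|X|=p$. Put $\Lambda=R[t]/(t-1)^p$ and $\Phi(t)=1+t+\dots+t^{p-1}$.

The unreduced Burau representation over $\Lambda$ fixes the column $v=(1,\dots,1)^{\mathsf T}$ and the row $\lambda=(1,t,\dots,t^{p-1})$. The full twist acts on $\ker\lambda$ as $t^p$. Pure braids map to matrices congruent to $1$ modulo $t-1$. Since $(t-1)^p=0$, logarithm and exponential identify the group of all such matrices with a Lie $R$-algebra of class less than $p$. The representation therefore extends to $B_{X,p}(R)$. It still fixes $v$ and $\lambda$, and $\Delta^{2\theta}$ acts on $\ker\lambda$ as $t^{p\theta}$.

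Let $C$ be the action of $\beta$ on the free direct summand $\ker\lambda$. Then $(t^{-\theta}C)^p=1$. After tensoring with $\mathbb Q(e^{2\pi i/p})$, the eigenspaces of $t^{-\theta}C$ are projective modules, whose ranks are determined modulo the nilpotent element $t-1$. So its characteristic polynomial equals that at $t=1$, namely $\Phi$. Hence
$$\det(1-C)=\Phi(t^\theta).$$

Modulo $\lambda v=\Phi(t)$, the vector $v$ is a unimodular element of $\ker\lambda$ fixed by $C$. Thus $\Phi(t^\theta)=w(t)\Phi(t)$ for some $w\in\Lambda$. Setting $t=1$ gives $w(1)=1$. Reducing modulo $p$ now gives $\theta^{p-1}(t-1)^{p-1}=(t-1)^{p-1}$. ∎

For the rest of Section 3, let $G\leq\operatorname{Sym}(X)$ and let $s\colon G\to\mathcal M_{X,p}$ be a lift. Placing $x\in X$ at infinity identifies its stabiliser in $\mathcal M_X$ with $B_{X\setminus\{x\}}/\langle\Delta^2\rangle$. Composing $s$ with the corresponding map $\rho$ gives the *rotation number* $\rho_x\colon G_x\to\mathbb Q/\mathbb Z$.

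**Lemma 10.** *Let $a\in G_x$.*

*(a) $\rho_{gx}(gag^{-1})=\rho_x(a)$ for all $g\in G$.*

*(b) If $a$ has order $p$, then $\rho_x(a)\neq0$.*

*(c) If $a$ also fixes $y\neq x$, then $\rho_y(a)=-\rho_x(a)$.*

*Proof.* Part (a) holds by naturality. If $a$ has order $d$ and the braid $\beta$ represents $s(a)$, then $\beta^d\equiv\Delta^{2\theta}$ modulo $\Gamma_p(P_{X\setminus\{x\}})$ for some $\theta\in\mathbb Z$, and $\rho_x(a)=\theta/d$. So (b) follows from Proposition 9.

For (c), put $y$ at $0$, and let $w$ be the total winding number about $0$ of the other $n-2$ strings of $\beta$. Then $dw=(n-2)\theta$, so $\rho_x(a)=w/(n-2)$. The map $z\mapsto1/z$ exchanges the roles of $x$ and $y$ and changes the sign of $w$. ∎

By (b), every $p$-subgroup of a point stabiliser embeds in $\mathbb Q/\mathbb Z$, and so is cyclic.

### 3.2 The prime 2

**Lemma 11.** *Let $\beta\in B_X$ represent an element of $\mathcal M_{X,2}$ of order $d=2^i>1$, with permutation $g$. Then $g$ has at most two fixed points, and its other cycles have length $d$. Moreover, $\beta^d=\Delta^2\neq1$ in $B_X(\mathbb S^2)/\Gamma_2(P_X(\mathbb S^2))$.*

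*Proof.* The class of $\beta^d$ in $L_1(P_X)$ is an integral combination of $\Delta^2$ and the $r_x$. So its linking numbers are $(m_x+m_y)/2$, where the $m_x$ are integers of the same parity. The $m_x$ are unique because $n\geq3$. Since $\beta$ commutes with $\beta^d$, they are constant on the cycles of $g$.

Let $x$ lie in a cycle of length $e>1$, and put $y=g^{e/2}x$. The braid $\beta^{e/2}$ exchanges $x$ and $y$, so the linking number of these strings in $\beta^d$ is an odd multiple of $d/e$. It also equals $m_x$. Some cycle has length $d$, so all the $m_x$ are odd, and hence $e=d$ always.

If $x,y,z$ are distinct fixed points, their three linking numbers in $\beta^d$ are divisible by $d$. Then $m_x$ is even, a contradiction. The last assertion holds because the combinations of the $r_x$ are exactly the classes for which all $m_x$ are even. ∎

It follows that $\Delta^2$ is the only involution of $B_X(\mathbb S^2)/\Gamma_k(P_X(\mathbb S^2))$ for every $k\geq2$.

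**Proposition 12.** *If $G$ lifts to $\mathcal M_{X,2}$, then $G$ is $2$-spherical.*

*Proof.* Let $S$ be a Sylow $2$-subgroup. The preimage of $s(S)$ in $B_X(\mathbb S^2)/\Gamma_2(P_X(\mathbb S^2))$ has a unique involution, so is cyclic or generalised quaternion. Thus $S$ is cyclic or dihedral, the four-group being counted as dihedral. If $S$ is cyclic, Lemma 11 gives (S1).

Suppose that $S$ is dihedral. A non-trivial point stabiliser $C$ in $S$ is cyclic by Lemma 10. It is maximal cyclic, because by Lemma 11 an element has the same fixed points as its non-trivial powers. As $N_S(C)\neq C$, the group $C$ fixes at least two points of $S/C$. So $X$ contains at most one orbit isomorphic to $S/C$.

The rotation action of $S$ on $\mathbb S^2$ has one exceptional orbit for each of the three conjugacy classes of maximal cyclic subgroups, and infinitely many free orbits. Hence $X$ embeds equivariantly in $\mathbb S^2$. ∎

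### 3.3 Odd primes

Let $p$ be odd. An element of order $p$ may fix no marked point. We shall see that it nevertheless has two "poles".

Let $\Pi$ be the preimage of $s(G)$ in $B_{X,p}/\langle\Delta^2\rangle$. It is an extension of $G$ by $\pi/\Gamma_p(\pi)$. For $i=2,3$, let $\Pi_i$ be its quotient by the image of $\Gamma_i(\pi)$. Since $\rho$ is defined on $\Pi_2$, the class of this extension maps to zero in $H^2(G,\mathbb Q/\mathbb Z)$. Lemma 8(a) therefore gives:

$(\ast)$ *If $V\leq G$ is semiregular of odd order, then $\Pi_2$ splits over $V$, and $\sigma\mapsto\rho\circ\sigma$ is a bijection from the $H$-conjugacy classes of sections over $V$ to $\operatorname{Hom}(V,\mathbb Q/\mathbb Z)$.*

For $a\in G$ of order $p$ without fixed points, put
$$\Theta(a)=\{\rho(b)\mid b\in\Pi_3\text{ lies over }a\text{ and }b^p=1\}\subseteq\tfrac1p\mathbb Z/\mathbb Z.$$

**Lemma 13.** *The set $\Theta(a)$ consists of two non-zero elements.*

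*Proof.* By $(\ast)$, choose $\alpha\in\Pi$ over $a$ with $\alpha^p\in\Gamma_2(\pi)$ and $\rho(\alpha)=0$. Let $h_0\in\mathbb ZX$ be a sum of representatives of the $\langle a\rangle$-orbits, and put $h_i=a^ih_0$, so that $h_0+\dots+h_{p-1}=\Sigma$. Choose $h\in\pi$ of class $h_0$. Then $\rho(h)=2/p$.

For $R$ as above and $u\in R$, we have
$$(h^u\alpha)^p=h^u\,(\alpha h^u\alpha^{-1})\cdots(\alpha^{p-1}h^u\alpha^{1-p})\,\alpha^p.$$
This element is trivial in $H\otimes R$. By the Baker–Campbell–Hausdorff formula, its class in $\Lambda^2H\otimes R$ is $c_0+c_1u+c_2u^2$, where the $c_i\in\Lambda^2H\otimes\mathbb Z_p$ are independent of $R$ and $u$, and
$$c_2=\tfrac12\sum_{0\leq i<j<p}h_i\wedge h_j.$$
The class is $a$-invariant for all $u$, so each $c_i$ is invariant. Their images in $\widehat H^0(\langle a\rangle,\Lambda^2H\otimes\mathbb Z_p)\cong\mathbb F_p$ are the coefficients of a polynomial $\omega$ over $\mathbb F_p$.

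Multiplying $h^u\alpha$ by an element of $\Gamma_2(\pi)$ changes this class by an arbitrary norm. Hence, by $(\ast)$,
$$\Theta(a)=\{2u/p\mid u\in\mathbb Z,\ \omega(u)=0\}.$$

In $\Lambda^2\mathbb Z_pX$, the above expression for $c_2$ satisfies $ac_2-c_2=-h_0\wedge\Sigma$. The connecting isomorphism of (3) thus sends $c_2$ to the cocycle $a\mapsto-h_0$. This is not a coboundary, since $\rho(h)\neq0$. So $\omega$ has degree $2$.

Now take $R=\mathbb Z_p[u]/(\widetilde\omega)$, where $\widetilde\omega$ is a quadratic lift of $\omega$, and let $u$ be the class of the variable. Then $c_0+c_1u+c_2u^2$ is a norm. After extending scalars to $R$, we may therefore correct $h^u\alpha$ by an element of $\Gamma_2(\pi)$ so that its $p$th power lies in $\Gamma_3(\pi)$. By Lemma 8(c), $\widehat H^0(\langle a\rangle,L_i(\pi)\otimes R)=0$ for $3\leq i<p$. Further corrections thus make the $p$th power trivial.

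Represent $\alpha$ and $h$ by braids of exponent sums $0$ and $2n(n-1)/p$. The corrections have exponent sum zero. We obtain $\beta\in B_{X,p}(R)$ with $\beta^p=\Delta^{2\theta}$, and comparison of exponent sums gives $\theta=2u$. By Proposition 9, $u^{p-1}=1$ in $\mathbb F_p[u]/(\omega)$. So $\omega$ divides $u^{p-1}-1$, and has two distinct non-zero roots in $\mathbb F_p$. ∎

**Proposition 14.** *If $p$ is odd and $G$ lifts to $\mathcal M_{X,p}$, then $G$ is $p$-spherical.*

*Proof.* Let $a$ have order $p$. Its rotation numbers are non-zero and pairwise opposite by Lemma 10, so it has at most two fixed points.

Suppose that $gag^{-1}=a^j$. If $a$ fixes $x$, then $j\rho_{gx}(a)=\rho_x(a)$, and (S2) follows from Lemma 10. If $a$ has no fixed point, then $\Theta(a)=\Theta(a^j)=j\Theta(a)$, and Lemma 13 gives $j^2\equiv1 \bmod p$.

It remains to show that the Sylow $p$-subgroups are cyclic. Otherwise, $G$ contains $V\cong(\mathbb Z/p)^2$. If a non-trivial element of $V$ had a fixed point, then $V$ would preserve its set of one or two fixed points. As $p$ is odd, $V$ would fix a point, contrary to Lemma 10(b). So $V$ is semiregular.

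By $(\ast)$, each $\chi\in\operatorname{Hom}(V,\mathbb Q/\mathbb Z)$ determines a class of sections of $\Pi_2$. The obstruction to lifting these sections to $\Pi_3$ is an element
$$o(\chi)\in H^2(V,\Lambda^2H)\cong H^4(V,\mathbb Z).$$
By the Künneth formula, $H^4(V,\mathbb Z)$ is the space of quadratic forms on $V$. The form $o(\chi)$ vanishes on a line $\langle a\rangle$ if and only if $\chi(a)\in\Theta(a)$. By Lemma 13, this happens for exactly $2p(p+1)$ pairs $(\chi,\langle a\rangle)$.

On the other hand, every $\chi$ vanishes on some line, and $o(\chi)$ is non-zero on that line. A non-zero binary quadratic form vanishes on at most two lines. So there are at most $2p^2$ such pairs, a contradiction. ∎

## 4 Construction of finite subgroups

### 4.1 Primes greater than $k$

**Proposition 15.** *If $p>k$, the extension $B_{X,k}$ of $\operatorname{Sym}(X)$ is $p$-split.*

*Proof.* Suppose that $(B_{X,i})_p$ has a section, where $1\leq i<k$. The obstruction to lifting it lies in $H^2(\operatorname{Sym}(X),L_i(P_X)\otimes\mathbb Z_p)$. By Lemma 6 and Shapiro's lemma, it suffices to show, for each $I$ with $|I|\leq i+1$, that it vanishes after restriction to the stabiliser $D$ of $I$ and projection to $L_i(P_I)\otimes\mathbb Z_p$.

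The resulting class is the obstruction to lifting the homomorphism $D\to(B_{I,i})_p$ obtained by forgetting strings. The pure subgroup of $(B_{I,i})_p$ is torsion free, so the image of $D$ embeds in $\operatorname{Sym}(I)$. Its order is prime to $p$ because $|I|\leq k<p$. Hence the obstruction vanishes. ∎

### 4.2 Cyclic Sylow subgroups

**Lemma 16.** *Let $G$ act algebraically on a smooth connected complex variety $Z$. Suppose that $G$ has a cyclic Sylow $p$-subgroup $S$ that fixes a point $z$. For $1\neq Q\leq S$, let $Z_Q$ be the component of the fixed set of $Q$ containing $z$, and assume that $N_G(Q)$ preserves $Z_Q$. Then $Z$ is $p$-split.*

*Proof.* We use induction on $|S|$. If $S=1$, the Schur–Zassenhaus theorem applies. Otherwise, let $Q\leq S$ have order $p$, and put $D=N_G(Q)$. The action of $D/Q$ on $Z_Q$ satisfies the hypotheses. Hence $Z_Q$ is $p$-split for $D/Q$, and so for $D$. It follows that $Z$ is $p$-split for $D$.

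The only subgroup of order $p$ in $D$ is $Q$. So $D\cap gDg^{-1}$ has order prime to $p$ for $g\notin D$. By the double coset formula, restriction $H^i(G,L)\to H^i(D,L)$ is bijective for every finite $G$-module $L$ of $p$-power order and every $i\geq1$.

We extend the section over $D$ to $G$ along the lower $p$-central series of the pro-$p$ completion of $\pi_1(Z)$. At each step, injectivity in degree $2$ shows that the section over $G$ lifts. Surjectivity in degree $1$ allows us to choose the lift to agree with the given section over $D$. The inverse limit is the required section. ∎

**Proposition 17.** *If $G$ is $p$-spherical and has cyclic Sylow $p$-subgroups, then $M_X$ is $p$-split for $G$.*

*Proof.* By (S1), a Sylow subgroup $S$ acts on $\mathbb P^1(\mathbb C)$ through a faithful character, and there is an equivariant injection $z\colon X\to\mathbb P^1(\mathbb C)$. Let $1\neq Q\leq S$. Then $X^Q=X^S=z^{-1}\{0,\infty\}$. The set $U$ of $Q$-equivariant injections that agree with $z$ on $X^Q$ is Zariski open in a torus, so is connected.

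An element $g\in N_G(Q)$ induces an automorphism of $Q$ of order prime to $p$, because $S$ centralises $Q$. If $p=2$, this automorphism is trivial. In this case $g$ also fixes $X^Q$ pointwise, because $|X^Q|\leq2$ and $S$ does so. If $p$ is odd, (S2) shows that either $g$ centralises $Q$ and fixes $X^Q$ pointwise, or $g$ inverts $Q$ and fixes no point of $X^Q$.

Thus $z\circ g$ or $1/(z\circ g)$ belongs to $U$. These two injections define the same point of $M_X$, so Lemma 16 applies. ∎

### 4.3 Dihedral Sylow 2-subgroups

Let $q$ be a power of an odd prime $\ell$. We denote by $A(q)$ the subgroup of $P\Gamma L_2(q)$ generated by $PGL_2(q)$ and the field automorphisms of odd order. It embeds naturally in $A(q^2)$.

**Lemma 18.** *If $Y=\mathbb P^1(\mathbb F_q)$, then $M_Y$ is $2$-split for $A(q)$.*

*Proof.* The space $M_Y$ is the set of complex points of a scheme $M$ over $\mathbb Z$ on which $\operatorname{Sym}(Y)$ acts. This scheme is the complement of a relative normal crossings divisor in a smooth proper scheme [Kn]. Let $W$ be the strict henselisation of $\mathbb Z_{(\ell)}$. By the specialisation theorem [SGA, XIII, §2], base change identifies the Galois coverings of degree prime to $\ell$ of $M_W$ with those of $M_{\mathbb C}$ and with those of $\overline M=M_{\overline{\mathbb F}_\ell}$. These identifications commute with $\operatorname{Sym}(Y)$.

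Let $\widetilde M\to\overline M$ be the maximal pro-$2$ Galois covering, with group $N$. Then $E=(\mathcal M_Y)_2$ is the group of pairs consisting of an element of $\operatorname{Sym}(Y)$ and a lift of it to $\widetilde M$. Let $O$ be the odd part of $\operatorname{Gal}(\overline{\mathbb F}_\ell/\mathbb F_\ell)$. In the same way, we obtain an extension $\mathcal E$ of $\operatorname{Sym}(Y)\times O$ by $N$.

By the Schur–Zassenhaus theorem, $O$ lifts to a subgroup $\widetilde O$ of $\mathcal E$. Now $\overline M$ is the complement in an affine space of hyperplanes defined over $\mathbb F_\ell$. By Kummer theory, $O$ acts trivially on $H^1(\overline M,\mathbb Z/2)$. So $\widetilde O$ acts trivially on the Frattini quotient of $N$, and by coprime action it centralises $N$. It is then characteristic in the normal subgroup $N\times\widetilde O$. Consequently $\mathcal E=E\times\widetilde O$.

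The inclusion $Y\subset\mathbb P^1(\overline{\mathbb F}_\ell)$ defines a closed point $m$ of $\overline M$. It is fixed by the group $\widetilde A$ of pairs $(a,\tau)\in A(q)\times O$ such that $a$ and $\tau$ induce the same automorphism of $\mathbb F_q$. Indeed, such a pair changes the inclusion by a Möbius transformation.

Since $N$ acts simply transitively on the fibre over $m$, the stabiliser of a point of this fibre gives a section $\widetilde A\to\mathcal E$. Compose it with the projection onto $E$. The kernel of the surjection $\widetilde A\to A(q)$ is pro-odd and maps into the pro-$2$ group $N$, so it maps trivially. We obtain a section $A(q)\to E$. ∎

We pass from $Y$ to other sets by replacing each marked point by a small cluster.

**Lemma 19.** *Let $f\colon X\to Y$ be a map of finite $G$-sets, each with at least three elements. Suppose that $M_Y$ is $2$-split, that no involution of $G$ acts trivially on $Y$, and that for every $y\in Y$ each involution of $G_y$ fixes at most one point of $X_y=f^{-1}(y)$. Then $M_X$ is $2$-split.*

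*Proof.* Let $T\to M_Y$ be the bundle of choices of a non-zero tangent vector $v_y$ at each marked point. It is a principal bundle under $\mathbb T=(\mathbb C^*)^Y$, and is trivial if we forget the action of $G$. Put $F=\prod_yF_{X_y}$. Let $\mathbb T$ act on $F$ by the inverse scalings, so that $\mathbb T\rtimes G$ acts on $T\times F$.

A point of $Z=(T\times F)/\mathbb T$ is a $Y$-marked sphere together with a configuration of $X_y$ in the tangent line at each $y$. Choose a $G$-invariant family of Riemannian metrics on the spheres over $M_Y$. Scale these configurations by a sufficiently small positive invariant function on $Z$, and apply the exponential map. This gives an equivariant map $Z\to M_X$.

The obstruction to lifting the given section from $M_Y$ to $T$ lies in $H^2(G,\mathbb Z_2^Y)$. For a cocycle $c\colon G\to\mathbb T$, let $g$ act on $T\times F$ by $c(g)g$. The action on $Z$ is unchanged. Choosing logarithms of the $c(g)$, we see that the obstruction changes, up to sign, by the image of $c$ under the surjection
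$$H^1(G,\mathbb T)\cong H^2(G,\mathbb Z^Y)\longrightarrow H^2(G,\mathbb Z_2^Y).$$
We may therefore choose $c$ so that $T$ is $2$-split for the new action.

On $G_y$, the $y$-coordinate of $c$ is a character $\chi_y$. We claim that it is non-trivial on every involution $a$. Suppose not, and let $a$ exchange $y',y''\in Y$. The vector $v_y$ determines a coordinate on the sphere with pole at $y$, up to translation. The difference of the coordinates of $y'$ and $y''$ is then a map $T\to\mathbb C^*$ that is equivariant for $a$ acting by $-1$. But $\pi_1^{\langle a\rangle}(\mathbb C^*)\cong\mathbb Z$ is not $2$-split. This proves the claim.

Thus $\chi_y$ is faithful on a Sylow $2$-subgroup $S$ of $G_y$, which is therefore cyclic. By hypothesis, $S$ acts freely on $X_y$ apart from at most one fixed point. For $1\neq Q\leq S$, the fixed set of $Q$ in $F_{X_y}$ consists of the injections that are equivariant for a faithful character. It is a non-empty Zariski open subset of a vector space, so is connected. By Lemma 16, $F_{X_y}$ is $2$-split for $G_y$. Hence $F$, $T\times F$, $Z$ and $M_X$ are $2$-split for $G$. ∎

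Let $\overline G$ be the quotient of $G$ by its largest normal subgroup of odd order. We use the following three results.

1. If $G$ has dihedral Sylow $2$-subgroups, then $\overline G$ is a dihedral $2$-group, or $A_7$, or satisfies $PSL_2(q)\leq\overline G\leq P\Gamma L_2(q)$ with $q$ odd (Gorenstein and Walter [GW]).
2. A finite subgroup of $PGL_2(\overline{\mathbb F}_\ell)$ with cyclic Sylow $2$-subgroups either fixes a point of the projective line, or is dihedral of order $2m$ with $m\geq3$ prime to $2\ell$ (Dickson; see [Hu, II.8.27]).
3. A subgroup of $P\Gamma L_2(q)$ that meets $PGL_2(q)$ trivially is conjugate to a group of field automorphisms. This is the triviality of the first Galois cohomology of $PGL_2$ over finite fields.

**Lemma 20.** *Let $G\leq\operatorname{Sym}(X)$ be $2$-spherical with dihedral Sylow $2$-subgroups, and suppose that $\overline G\not\cong A_7$. Then for some odd prime power $q$, there are an embedding $\overline G\to A(q)$ and a $G$-map $X\to\mathbb P^1(\mathbb F_{q^2})$.*

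*Proof.* A dihedral $2$-group embeds in $PGL_2(q)$ for suitable $q$. If $PSL_2(q)\leq\overline G\leq P\Gamma L_2(q)$, then every involution of $\overline G$ lies in $PGL_2(q)$. Otherwise, by result 3, it would centralise a four-group in $PSL_2(q)$, giving a subgroup $(\mathbb Z/2)^3$. As the Sylow $2$-subgroups are generated by involutions, $\overline G\leq A(q)$.

It suffices to show that the image $J\leq\overline G$ of each stabiliser $G_x$ fixes a point of $Y=\mathbb P^1(\mathbb F_{q^2})$. By (S1), $J$ has cyclic Sylow $2$-subgroups. Put $J_0=J\cap PGL_2(q)$.

If $J_0=1$, we apply result 3 in $P\Gamma L_2(q^2)$. If $J_0\neq1$ fixes a point over $\overline{\mathbb F}_\ell$, then it has one or two fixed points, and they lie in $Y$. They are fixed by $J$, since $J/J_0$ has odd order.

By result 2, the remaining case is that $J_0$ is dihedral of order $2m$, with $m\geq3$ prime to $2\ell$. Then $G_0=\overline G\cap PGL_2(q)$ is $PSL_2(q)$ or $PGL_2(q)$, and $q\neq3$. Let $a\in G_x$ be an involution. It has at most two fixed points, so $C_{G_x}(a)$ has index at most $2$ in $C_G(a)$. By coprime action, $C_G(a)$ maps onto $C_{\overline G}(\overline a)$. Therefore
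$$|C_{G_0}(\overline a)|\leq2|C_{J_0}(\overline a)|=4.$$
Centralisers of involutions have order at least $q-1$ in $PSL_2(q)$ and at least $2(q-1)$ in $PGL_2(q)$. So $\overline G=PSL_2(5)\cong A_5$ and $J\cong S_3$.

In this case all involutions of $G$ are conjugate, and the two fixed points of $a$ are exchanged by a four-group. Hence the points whose stabilisers have even order form a single orbit. We now embed $A_5$ in $PGL_2(9)$ instead. Each $J$ has odd order or is isomorphic to $S_3$. Since now $\ell=3$, the last case no longer arises. ∎

*Proof of Theorem 2.* If $p\leq k$, a lift to $\mathcal M_{X,k}$ gives one to $\mathcal M_{X,p}$. So the condition is necessary by Propositions 12 and 14.

Conversely, let $G$ be $p$-spherical for all $p\leq k$. By Lemma 7, it suffices to show that its preimage in $\mathcal M_{X,k}$ is $p$-split for each $p$. For $p>k$, this follows from Proposition 15. For $p\leq k$, it follows from Proposition 17 unless $p=2$ and a Sylow $2$-subgroup $S$ is dihedral. Assume that we are in this last case.

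If $k=2$, the kernel of the extension is Abelian. The extension splits over $S$, which fixes a point of $M_X$ by (S1). Restriction to $S$ is injective on $H^2(G,L_1(\mathcal P_X)\otimes\mathbb Z_2)$, so the extension is $2$-split.

If $k\geq3$, the Sylow $3$-subgroups of $G$ are cyclic, so $\overline G\not\cong A_7$. Let $f\colon X\to Y$ be given by Lemma 20. By Lemma 18, $M_Y$ is $2$-split for $G$, and the kernel of the action on $Y$ has odd order. Suppose that an involution fixes two points in one fibre $X_y$. A four-group containing it preserves this pair, and so fixes $y$. This is impossible, because point stabilisers in $A(q^2)$ have cyclic Sylow $2$-subgroups. Lemma 19 now shows that $M_X$ is $2$-split, which completes the proof. ∎

## 5 Abstract finite subgroups and conjugacy classes

*Proof of Corollary 3.* The conditions in (a) are necessary by Theorem 2 and the remark after Lemma 11.

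Conversely, let $K$ satisfy them. Multiplying by $\mathbb Z/2$ if $|K|$ is odd, we may assume that $K$ has a unique involution $z$. Let $G=K/\langle z\rangle$ act freely on a set of $n\geq3$ points. Its Sylow $2$-subgroups are cyclic or dihedral, and it is $p$-spherical for all $p\leq k$. So it lifts to $\mathcal M_{n,k}$. The preimage of the lift in $B_n(\mathbb S^2)/\Gamma_k(P_n(\mathbb S^2))$ is a central extension of $G$ by $\mathbb Z/2$ with a unique involution.

There is only one such extension. Indeed, the difference of two such classes in $H^2(G,\mathbb Z/2)$ vanishes on all subgroups of order $2$. A central extension of a cyclic or dihedral $2$-group by $\mathbb Z/2$ with this property splits. In the dihedral case, lift two generating involutions. The lifts are involutions, and their product has the correct order by the cyclic case. The difference thus vanishes on a Sylow $2$-subgroup, so is zero. Hence the preimage is isomorphic to $K$.

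Our choice of $n$ does not depend on $k$. Since cyclic and generalised quaternion groups have period dividing $4$, part (b) follows. ∎

*Proof of Theorem 4.* The group $G$ acts freely on the subsets $I\subseteq X$ with $2\leq|I|\leq k$, because the order of the stabiliser of $I$ divides $|I|$. By Lemma 6, $L_i(P_X)$ has zero Tate cohomology for $i<k$.

After inverting $2$, $L_1(\mathcal P_X)$ is the quotient of $L_1(P_X)$ by the free module with basis $(r_x)$. So it also has zero Tate cohomology. By (2) and Lemma 8, the same is true of $L_i(\mathcal P_X)$ for $3\leq i<k$, while
$$H^1(G,L_2(\mathcal P_X))\cong H^2(G,\Lambda^2H)\cong H^4(G,\mathbb Z).$$
Thus all lifts to $\mathcal M_{X,2}$ are conjugate, and the conjugacy classes of lifts to $\mathcal M_{X,k}$ correspond bijectively to those of lifts to $\mathcal M_{X,3}$. The latter exist by Theorem 2.

Fix a lift to $\mathcal M_{X,2}$. Up to conjugation by $L_2(\mathcal P_X)$, its lifts to $\mathcal M_{X,3}$ form a torsor under $H^1(G,L_2(\mathcal P_X))$. We must show that conjugation by $N=\mathcal P_X/\Gamma_3(\mathcal P_X)$ makes no further identifications. It suffices to prove that, for each lift, every element of $L_1(\mathcal P_X)^G$ comes from $N^G$.

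The obstruction lies in $H^1(G,L_2(\mathcal P_X))$. For each prime $p$ dividing $|G|$, the Lazard correspondence identifies its $p$-part with the value of the connecting map of an extension of $\mathbb Z_pG$-modules. This map factors through $\widehat H^0(G,L_1(\mathcal P_X)\otimes\mathbb Z_p)=0$. ∎

*Proof of Corollary 5.* Proposition 9 with $\theta=0$ excludes elements of prime order $p\leq k$. Groups of order prime to $k!$ lift by Proposition 15 and Lemma 7. For such a group $G$, the stabiliser of a set $I$ with $|I|\leq k$ fixes $I$ pointwise, so acts trivially on the lattice $L_i^I$. By Lemma 6 and Shapiro's lemma, $H^1(G,L_i(P_X))=0$ for $i<k$. Hence any two lifts are conjugate. ∎

## 6 Some examples

### 6.1 Cyclic and simple subgroups

Apply Theorem 2 to a permutation $g$ of order $d$. If $d$ is prime to $k!$, then $g$ lifts to an element of order $d$ in $\mathcal M_{n,k}$. Otherwise, it does so exactly when it has at most two fixed points and, for each prime $p\leq k$, the lengths of its non-trivial cycles have the same $p$-adic valuation. For $k\geq n$, these are the cycle types of the finite-order elements of $\mathcal M_n$ [Mu].

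The Gorenstein–Walter theorem and Theorem 2 also give the non-Abelian simple groups that occur in $\mathcal M_{n,k}$ for some $n$. They are $A_5$, the groups $PSL_2(q)$ where $q\geq5$ is a power of a prime greater than $k$, and $A_7$ if $k=2$. Indeed, for $q$ a power of the odd prime $\ell$, the $p$-period of $PSL_2(q)$ divides $4$ for every odd $p\neq\ell$. Its $\ell$-period divides $4$ only if $q\leq5$.

### 6.2 Small numbers of strings

For $n=4$, the whole of $S_4$ lifts to $\mathcal M_{4,2}$. If $k\geq3$, the maximal subgroups that lift are $A_4$ and the dihedral groups of order $8$.

For $n=5$, the Frobenius group of order $20$ lifts if and only if $k\leq4$. By Theorem 4, a given $5$-cycle has exactly five classes of lifts when $k=3$ or $4$.

For $n=8$, the group $PGL_2(7)$, acting on $\mathbb P^1(\mathbb F_7)$, lifts if and only if $k\leq6$. Thus $SL_2(7)$ embeds in $B_8(\mathbb S^2)/\Gamma_6(P_8(\mathbb S^2))$.

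For $n=12$, the regular permutation group $\mathbb Z/2\times\mathbb Z/6$ lifts for every $k$. Hence $Q_8\times\mathbb Z/3$ embeds in $B_{12}(\mathbb S^2)/\Gamma_k(P_{12}(\mathbb S^2))$ for all $k\geq2$, although by [GG] it embeds in no sphere braid group.

## References

[BC] L. Babai and P. J. Cameron, Automorphisms and enumeration of switching classes of tournaments, *Electron. J. Combin.* 7 (2000), R38.

[BM] V. Beck and I. Marin, Torsion subgroups of quasi-abelianized braid groups, arXiv:1709.01853.

[Bi] J. S. Birman, *Braids, links, and mapping class groups*, Ann. of Math. Studies 82, Princeton, 1974.

[Br] K. S. Brown, *Cohomology of groups*, Springer, 1982.

[De] K. Dekimpe, *Almost-Bieberbach groups: affine and polynomial structures*, Lecture Notes in Math. 1639, Springer, 1996.

[FR] M. Falk and R. Randell, The lower central series of a fiber-type arrangement, *Invent. Math.* 82 (1985), 77–88.

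[GG] D. L. Gonçalves and J. Guaschi, The classification and the conjugacy classes of the finite subgroups of the sphere braid groups, arXiv:0711.3968.

[GGO1] D. L. Gonçalves, J. Guaschi and O. Ocampo, Quotients of the Artin braid groups and crystallographic groups, arXiv:1503.04527.

[GGO2] D. L. Gonçalves, J. Guaschi and O. Ocampo, Almost-crystallographic groups as quotients of Artin braid groups, arXiv:1805.11376.

[GGO3] D. L. Gonçalves, J. Guaschi and O. Ocampo, Embeddings of finite groups in $B_n/\Gamma_k(P_n)$ for $k=2,3$, arXiv:1805.11379.

[GGOP] D. L. Gonçalves, J. Guaschi, O. Ocampo and C. M. Pereiro, Crystallographic groups and flat manifolds from surface braid groups, arXiv:2107.03683.

[GW] D. Gorenstein and J. H. Walter, The characterization of finite groups with dihedral Sylow 2-subgroups I–III, *J. Algebra* 2 (1965).

[Gr] E. Graff, Homotopy braid groups are torsion-free, arXiv:2405.04422.

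[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[Kn] F. F. Knudsen, The projectivity of the moduli space of stable curves II, *Math. Scand.* 52 (1983), 161–199.

[La] M. Lazard, Sur les groupes nilpotents et les anneaux de Lie, *Ann. Sci. École Norm. Sup.* 71 (1954), 101–190.

[LS] P. Linnell and T. Schick, Finite group extensions and the Atiyah conjecture, *J. Amer. Math. Soc.* 20 (2007), 1003–1051.

[Mi] J. Milnor, Groups which act on $S^n$ without fixed points, *Amer. J. Math.* 79 (1957), 623–630.

[Mu] K. Murasugi, Seifert fibre spaces and braid groups, *Proc. London Math. Soc.* 44 (1982), 71–84.

[Pa] A. Pál, On the nilpotent section conjecture for finite group actions on curves, arXiv:1207.3530.

[SGA] A. Grothendieck, *Revêtements étales et groupe fondamental (SGA 1)*, Lecture Notes in Math. 224, Springer, 1971.

[St] M. Stukow, Conjugacy classes of finite subgroups of certain mapping class groups, arXiv:math/0510214.

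[Sw] R. G. Swan, The $p$-period of a finite group, *Illinois J. Math.* 4 (1960), 341–346.
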